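# On the rank and the functional rank of spanoids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathcal S$ be a spanoid on $n$ points. The functional rank of $\mathcal S$ measures the largest code obeying its rules and never exceeds its rank, the size of a smallest generating set. Dvir, Gopi, Gu and Wigderson separated the two by a factor $n^{0.113}$ and asked whether the rank can be $n^{\Omega(1)}$ while the functional rank is $n^{o(1)}$. We prove that, for every $\varepsilon>0$, the rank can be $\Omega(n)$ while the functional rank is at most $1+\varepsilon$. If every rule has at most two premises, the rank can still be $n/\mathrm{polylog}\,n$. As a consequence, locally correctable spanoids of essentially maximal rank can have functional rank arbitrarily close to $1$.

*Keywords:* spanoid, generating rank, functional rank, polymatroid, flag, locally correctable code.

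*MSC:* 05B35, 06A15, 51E30, 94B65.

## 1. Introduction

Only elementary combinatorics and probability are needed in this paper. Our reference for spanoids is Dvir, Gopi, Gu and Wigderson [5], but we use the vocabulary of point-line geometry. A *spanoid* $\mathcal S$ consists of a finite set $P$ of *points* and a set of *rules* $T\to p$, where $T\subseteq P$ and $p\in P$. The members of $T$ are the *premises* of the rule. A set $F\subseteq P$ is a *subspace* if $p\in F$ for every rule $T\to p$ with $T\subseteq F$. The *span* $\langle S\rangle$ of $S\subseteq P$ is the least subspace containing $S$. The *rank* $\mathrm{rk}(\mathcal S)$ is the least size of a set with span $P$.

### 1.1. Basic definitions and known results

Let $\Sigma$ be a finite alphabet with at least two letters. A code $\mathcal C\subseteq\Sigma^P$ is *consistent* with $\mathcal S$ if, for every rule $T\to p$, the letters of a codeword on $T$ determine its letter at $p$. The *functional rank* $\mathrm{fr}(\mathcal S)$ is the supremum of $\log|\mathcal C|/\log|\Sigma|$ over all alphabets and all consistent codes.

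A *polymatroid* on $P$ is a monotone submodular function $h:2^P\to\mathbb R$ with $h(\emptyset)=0$. It is *compatible* with $\mathcal S$ if $h(T\cup\{p\})=h(T)$ for every rule $T\to p$. Let $\mathrm{pr}(\mathcal S)$ be the maximum of $h(P)$ over the compatible polymatroids with $h(\{p\})\le1$ for all $p$. This number is called $\mathrm{LP}^{entropy}$ in [5]. The normalized entropy of a uniformly random codeword is such a polymatroid, and one obtains [5]

$$\mathrm{fr}(\mathcal S)\le \mathrm{pr}(\mathcal S)\le \mathrm{rk}(\mathcal S).\tag{1}$$

Familiar lower bounds for generating sets are instances of (1). Examples are the bound on the generating rank of a geometry given by a projective embedding, and the linear algebra method in bootstrap percolation [3]. The polymatroid bound also appears in work on joins with functional dependencies [1] and on $(k,L)$-systems [8].

Spanoids were introduced as a model for locally correctable codes. If $\mathrm{fr}$ were always close to $\mathrm{rk}$, random spanoids would yield locally correctable codes far larger than the known ones. The authors of [5] single out the size of the gap in (1) as perhaps the most interesting question of their paper, and they pose the following problem.

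> *Is there a spanoid on $n$ points with rank $n^{\Omega(1)}$ and functional rank $n^{o(1)}$?*

They suggest locally correctable spanoids as candidates. They also ask whether a gap can occur for symmetric spanoids. Both classes are defined in Section 1.3.

The dependence on $n$ is the substance of the problem. When the number of points is disregarded, large gaps already occur in Gadouleau's work on the entropies of closure operators [6]. In terms of $n$, the largest gap we have found in the literature is $\mathrm{rk}\ge n^{c}\,\mathrm{fr}$ with $c=\log_5(6/5)\approx0.113$. It comes from powers of a spanoid on five points [5, 7], and both ranks are then polynomial in $n$.

Our motivation is a result on infinite geometries. Cardinali, Giuzzi and Pasini [4] proved that the geometry of point-hyperplane flags of a projective space of finite dimension at least $3$ over $\overline{\mathbb F}_p$ has infinite generating rank and finite embedding rank. Any finite set of flags is rational over a proper subfield. They call a flag *nearly rational* if a rational subspace lies between its two members, and they show that these flags form a proper subspace.

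Their bound on the embedding rank relies on finite subgeometries having small generating rank, so it does not provide finite examples. Our lower bounds involve similar flags in a Boolean lattice, where a small family of subsets takes the place of the rational subspaces. The upper bounds will come from a submodular inequality.

### 1.2. Main results

Our first theorem solves the problem by an explicit family, for which both ranks can be computed exactly.

**Theorem 1.1.** *For $1\le d\le m$ there is a spanoid $\Phi(m,d)$ on $3^m$ points with*

$$\mathrm{rk}(\Phi(m,d))=2^d,\qquad \mathrm{fr}(\Phi(m,d))=\mathrm{pr}(\Phi(m,d))=\frac{2^m}{\sum_{i\ge d}\binom mi}.$$

*In particular, $\Phi(2d,d)$ has $n=9^d$ points, rank greater than $n^{0.315}$ and functional rank less than $2$.*

By joining many copies of this structure we reach the largest possible order of magnitude for the gap.

**Theorem 1.2.** *For every $\varepsilon>0$ there is $c>0$ such that, for every $n$, some spanoid $\mathcal S$ on $n$ points satisfies*

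$$\mathrm{rk}(\mathcal S)\ge cn,\qquad \mathrm{fr}(\mathcal S)\le\mathrm{pr}(\mathcal S)\le1+\varepsilon .$$

Both theorems are proved in Section 3. They use rules with many premises. In Section 4 we remove such rules at a polylogarithmic cost.

**Theorem 1.3.** *There is an absolute constant $C$ with the following property. For every $\varepsilon>0$ and every sufficiently large $n$, there is a spanoid $\mathcal S$ with $n$ points and at most $2n$ rules, each having one or two premises, such that $\mathrm{pr}(\mathcal S)\le1+\varepsilon$ and*

$$|\langle S\rangle|\le|S|(\log n)^C\quad\text{for every set $S$ of points.}$$

*In particular, $\mathrm{rk}(\mathcal S)\ge n/(\log n)^C$.*

### 1.3. Applications to geometries and locally correctable spanoids

A spanoid is *symmetric* if there is a family of sets, called *circuits*, such that its rules are the $K\setminus\{p\}\to p$ with $K$ a circuit and $p\in K$. Consider a point-line geometry with three points on each line and at most one line through any two points. It is a symmetric spanoid with the lines as circuits, and its rank is its generating rank.

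**Corollary 1.4.** *Let $\varepsilon>0$.*

1. *For every even $n$ there is a symmetric spanoid on $n$ points with rank $\Omega_\varepsilon(n)$ and $\mathrm{pr}\le1+\varepsilon$.*
2. *For infinitely many $n$ there is a point-line geometry with $n$ points, three on each line, which has generating rank at least $n/(\log n)^{O(1)}$ and $\mathrm{pr}\le3+\varepsilon$.*

A spanoid on $n$ points is *$q$-locally correctable with tolerance $\delta$* if, for every point $p$, there are at least $\delta n$ pairwise disjoint $q$-sets $T$ such that $T\to p$ is a rule. For fixed $q\ge3$ and $\delta>0$, its rank is at most $n^{1-1/(q-1)}(\log n)^{O(1)}$ by [5].

**Theorem 1.5.** *For every $q\ge3$ there is $\delta>0$ with the following property. For every $\varepsilon>0$ and every sufficiently large $n$, there is a $q$-locally correctable spanoid $\mathcal S$ on $n$ points, with tolerance $\delta$ and at most $q$ premises in each rule, such that*

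$$\mathrm{rk}(\mathcal S)\ge \frac{n^{1-1/(q-1)}}{(\log n)^{O(1)}},\qquad \mathrm{fr}(\mathcal S)\le1+\varepsilon .$$

**Remark 1.6.** The constant $c$ of Theorem 1.2 must tend to $0$ with $\varepsilon$. Indeed, if the rank is $r\ge 1$, then Lemma 2.2 applied to the spans of all $(r-1)$-sets gives $\mathrm{fr}\ge n/(n-r+1)$.

**Remark 1.7.** Theorem 1.5 constructs particular spanoids and gives no new bound for arbitrary locally correctable codes. Our method also says nothing about matroids, for which $\mathrm{pr}=\mathrm{rk}$. We do not know whether the logarithmic factor in Theorem 1.3 is necessary.

## 2. Preliminaries

### 2.1. Setting and notation

We write $T\to T'$ for the set of all rules $T\to p$ with $p\in T'$. We say that $S$ *spans* $S'$ if $S'\subseteq\langle S\rangle$. Braces around single points are often omitted, and $[m]=\{1,\dots,m\}$.

Suppose that a subset $\beta(v)\subseteq P$ is given for every element $v$ of a set $V$, and put $\beta(Q)=\bigcup_{v\in Q}\beta(v)$ for $Q\subseteq V$. If $h$ is a polymatroid on $P$, then $Q\mapsto h(\beta(Q))$ is a polymatroid on $V$. An average of polymatroids is also a polymatroid.

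**Lemma 2.1.** *Let $h$ be compatible with $\mathcal S$. Then $h(\langle S\rangle)=h(S)$ for all $S$. If both $S$ and $S'$ span $W$, then*

$$h(S\cup S')+h(W)\le h(S)+h(S').$$

*Proof.* If $T\to p$ is a rule and $T\subseteq S$, then $h(S\cup p)-h(S)\le h(T\cup p)-h(T)=0$. Iteration gives the first claim. The second follows from monotonicity and submodularity applied to $\langle S\rangle$ and $\langle S'\rangle$. ∎

The next lemma is the set-theoretic construction of codes from [5].

**Lemma 2.2.** *Let $F_1,\dots,F_a$ be proper subspaces, with repetitions allowed. If every point lies outside at most $b$ of them, then $\mathrm{fr}(\mathcal S)\ge a/b$.*

*Proof.* Given bits $\xi_1,\dots,\xi_a$, store at $p$ the bits $\xi_i$ with $p\notin F_i$. An alphabet of size $2^b$ suffices. Each bit is stored somewhere, so there are $2^a$ codewords. If $T\to p$ is a rule and $p\notin F_i$, then $T\not\subseteq F_i$. Hence every bit stored at $p$ is also stored on $T$, and the code is consistent. ∎

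### 2.2. Two expansion lemmas

Both lemmas are standard probabilistic statements, of the kind due to Pinsker [9] and to Alon and Roichman [2] respectively. We prove them with the parameters we need.

Let $\mathcal B$ be the lattice of subsets of $[m]$, put $k=2^m$, and let $X$ be a set of size $N\ge1$. Given permutations $\pi_U$ of $X$ indexed by $U\in\mathcal B$, define for $Z\subseteq X$ and $x\in X$

$$Z(x)=\{U\in\mathcal B:\pi_U(x)\in Z\},\qquad Z^+=\{x:|Z(x)|\ge32\},\qquad Z^-=\{x:Z(x)\ne\emptyset\}.$$

We have $\sum_x|Z(x)|=k|Z|$, and so $|Z^-|\le k|Z|$.

**Lemma 2.3.** *If $m\ge5$, the permutations can be chosen so that $|Z^+|\le|Z|/8$ whenever $|Z|\le N/k^2$.*

*Proof.* Choose them independently and uniformly. Suppose that $Z$ violates the claim and put $a=\lfloor|Z|/8\rfloor+1$. Since $Z\neq\emptyset$, we have $a\le N/k^2$. Choose an $a$-set $Y\subseteq Z^+$ and enlarge $Z$ to a set of size $8a$. Then $\pi_U(x)\in Z$ for at least $32a$ pairs $(x,U)\in Y\times\mathcal B$.

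For a fixed $Z$ and $32a$ prescribed pairs, this has probability at most $(8a/N)^{32a}$. The probability of a violation with a given $a$ is therefore at most

$$\binom Na\binom N{8a}\binom{ka}{32a}\Big(\frac{8a}N\Big)^{32a}\le\Big[e\Big(\frac e8\Big)^8\Big(\frac{ek}4\Big)^{32}\Big(\frac aN\Big)^{23}\Big]^a\le k^{-14a}.$$

The sum over $a\ge1$ is less than $1$. ∎

**Lemma 2.4.** *Let $G=\mathbb F_2^d$ with $d\ge1$. There are elements $s_x\in G$, for $x\in X$, with the following property. For $R\subseteq G$ put $R[g]=\{x\in X:g+s_x\in R\}$. Then, for all $R$ and all $\delta>0$,*

$$|\{g\in G:|R[g]|>\delta N\}|\le\delta^{-2}\Big(\frac{|R|}{|G|}+\frac{4d}N\Big)|R|.$$

*Proof.* Choose the $s_x$ independently and uniformly. For a character $\chi$ of $G$ put $\lambda_\chi=N^{-1}\sum_x\chi(s_x)$. If $\chi$ is nontrivial, Hoeffding's inequality shows that $\lambda_\chi^2>4d/N$ with probability at most $2e^{-2d}$. Since $2^{d+1}e^{-2d}<1$, we may assume that this happens for no nontrivial $\chi$.

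The Fourier coefficient at $\chi$ of the function $g\mapsto|R[g]|/N$ is $\lambda_\chi$ times that of the indicator of $R$. Parseval's identity gives

$$\sum_g(|R[g]|/N)^2\le|R|^2/|G|+4d|R|/N,$$

and the claim follows. ∎

## 3. Proof of Theorems 1.1 and 1.2

A *flag* is a pair $(A,B)$ with $A\subseteq B\subseteq[m]$. Let $\Phi$ be the set of all $3^m$ flags. The flag $(A,B)$ is *incident* with $U\in\mathcal B$ if $A\subseteq U\subseteq B$. Every $U$ is incident with exactly $k$ flags. The *widening rules* are

$$(A,B)\to(A',B')\qquad\text{for }A'\subseteq A\text{ and }B\subseteq B'.$$

For $I\subseteq[m]$ put

$$\Pi_I=\{(A,\,A\cup([m]\setminus I)):A\subseteq I\}.$$

The following definition resembles the one in [4], whose terminology we borrow.

**Definition 3.1.** Given a family $\mathcal R\subseteq\mathcal B$, call its members *rational*. A flag is *nearly rational* if it is incident with a rational set. The set of nearly rational flags is denoted by $\Omega(\mathcal R)$.

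**Lemma 3.2.** *The set $\Omega(\mathcal R)$ is closed under the widening rules. If it contains $\Pi_I$, then $|\mathcal R|\ge2^{|I|}$.*

*Proof.* Widening preserves incidence with $U$. Moreover, each $U$ is incident with exactly one of the $2^{|I|}$ flags of $\Pi_I$, namely the one with $A=U\cap I$. ∎

Thus many flags are needed to reach $\Pi_I$ by widening. Nevertheless, in a compatible polymatroid the average $\Pi_I$ is worth no more than the average flag $(U,U)$. The induction proving this is akin to the usual proof of the Sauer–Shelah lemma and to Razborov's argument on submodular complexity measures [10].

**Lemma 3.3.** *If a polymatroid $h$ on $\Phi$ is compatible with the widening rules, then*

$$\sum_{I\subseteq[m]}h(\Pi_I)\le\sum_{U\subseteq[m]}h((U,U)).$$

*Proof.* Write $(A,B)$ as the word in $\{0,1,*\}^m$ having $1$ on $A$, $*$ on $B\setminus A$ and $0$ elsewhere. Widening replaces letters by $*$.

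Consider a product $W_1\times\dots\times W_m$ of subsets of $\{0,1,*\}$. Fix all factors except the $i$-th, and denote the product by $W[Y]$ when $W_i=Y$. Both $W[\{0\}]$ and $W[\{1\}]$ span $W[\{*\}]$. By Lemma 2.1,

$$h(W[\{0,1\}])+h(W[\{*\}])\le h(W[\{0\}])+h(W[\{1\}]).\tag{2}$$

Let $\sigma_i$ be the sum of the values of $h$ on the $2^m$ products in which each of the first $i$ factors is $\{0,1\}$ or $\{*\}$, and each remaining factor is $\{0\}$ or $\{1\}$. Summing (2) gives $\sigma_i\le\sigma_{i-1}$. The required inequality is $\sigma_m\le\sigma_0$. ∎

### 3.1. Proof of Theorem 1.1

Let $\Phi(m,d)$ be the spanoid on $\Phi$ with the widening rules and the rules $\Pi_I\to\Phi$ for $|I|\ge d$. Put $b=\sum_{i\ge d}\binom mi$.

A set $\Pi_I$ with $|I|=d$ has $2^d$ points and spans $\Phi$. If $|S|<2^d$, take $\mathcal R=\{A:(A,B)\in S\}$. By Lemma 3.2, $\Omega(\mathcal R)$ is a proper subspace, and it contains $S$. Hence the rank is $2^d$.

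If $h$ is compatible and at most $1$ on points, Lemma 3.3 gives $b\,h(\Phi)\le2^m$. Thus $\mathrm{pr}\le2^m/b$.

Finally, for $V\subseteq[m]$ put $\mathcal R_V=\{U:|U\triangle V|<d\}$. When $|I|\ge d$, the flag of $\Pi_I$ with $A=I\setminus V$ lies outside $\Omega(\mathcal R_V)$. So each of the $2^m$ sets $\Omega(\mathcal R_V)$ is a proper subspace. A flag $(A,B)$ lies in $\Omega(\mathcal R_V)$ whenever $|A\triangle V|<d$, hence it lies outside at most $b$ of these subspaces. Lemma 2.2 gives $\mathrm{fr}\ge2^m/b$, and (1) completes the proof. ∎

### 3.2. Towers of flags

Fix $m\ge5$, an integer $L\ge1$, a set $X$ of size $N$ and permutations as in Lemma 2.3. The *tower* $\mathcal T$ is a spanoid with two kinds of points. The *vertices* are the pairs $(j,x)$ with $0\le j\le L$ and $x\in X$. For each $j<L$ and $x\in X$ there is also a copy $\{(j,x,F):F\in\Phi\}$ of $\Phi$. We call $j$ the *level* of a point. The rules are:

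- (T1) $(j,\pi_U(x))\to(j,x,(U,U))$ for every $U\in\mathcal B$;
- (T2) the widening rules in each copy of $\Phi$;
- (T3) $\{(j,x,F):F\in\Pi_I\}\to(j+1,x)$ for every $I$ with $|I|=5$.

Put $t=m+2$. Let $\mathcal T^\downarrow$ be the spanoid obtained by adding the rules

- (T4) $(j,x,(\emptyset,[m]))\to(j-t,x)$ for $t\le j<L$.

Given a set $R$ of vertices, which we regard as rational, put $R_j=\{x:(j,x)\in R\}$. The corresponding set of nearly rational points is

$$\widehat\Omega(R)=R\cup\{(j,x,F):j<L,\ F\in\Omega(R_j(x))\}.$$

**Lemma 3.4.** *If $R_j^+\subseteq R_{j+1}$ for all $j<L$, then $\widehat\Omega(R)$ is a subspace of $\mathcal T$. If moreover $R_j^-\subseteq R_{j-t}$ for $t\le j<L$, then it is a subspace of $\mathcal T^\downarrow$.*

*Proof.* Closure under (T1) holds by the definition of $R_j(x)$, and closure under (T2) by Lemma 3.2. If the premises of (T3) are nearly rational, Lemma 3.2 gives $|R_j(x)|\ge32$, that is, $x\in R_j^+$. If the premise of (T4) is nearly rational, then $x\in R_j^-$. ∎

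Let $\eta=2^{-m}\sum_{i\le4}\binom mi$. Note that $\eta\le m^42^{-m}$.

**Lemma 3.5.** *Let $h$ be a polymatroid on the points of $\mathcal T$. Put $f_j=N^{-1}\sum_xh((j,x))$ for $0\le j\le L$, and $f_j=0$ for $j<0$. Then the following hold for $0\le j<L$.*

1. *If $h$ is compatible with $\mathcal T$, then $(1-\eta)f_{j+1}\le f_j$.*
2. *If $h$ is compatible with $\mathcal T^\downarrow$, then $(1-\eta)f_{j+1}+\eta f_{j-t}\le f_j$.*

*Proof.* Apply Lemma 3.3 to the copy of $\Phi$ at $(j,x)$. By (T1), the right-hand side is at most $\sum_Uh((j,\pi_U(x)))$.

If $|I|\ge5$, then $\Pi_I$ spans $\Pi_{I'}$ for any $5$-subset $I'$ of $I$. Hence it spans $(j+1,x)$. This accounts for $(1-\eta)k$ terms of the left-hand side. Each of the other $\eta k$ sets $\Pi_I$ spans $(\emptyset,[m])$, so in $\mathcal T^\downarrow$ it spans $(j-t,x)$ when $j\ge t$.

Both claims follow by averaging over $x$, because the $\pi_U$ are permutations. ∎

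Give every point of level $j$ the *weight* $2^j$, and let $w(Q)$ be the total weight of a set $Q$. Put $D=4k^2$.

**Lemma 3.6.** *In $\mathcal T^\downarrow$, if $w(Q)\le N/D$ then $w(\langle Q\rangle)\le D\,w(Q)$.*

*Proof.* Replace each point $(j,x,(A,B))$ of $Q$ by the vertex $(j,\pi_A(x))$, which spans it. This gives a set $Q'$ of vertices which spans $Q$ and satisfies $w(Q')\le w(Q)$. Define a monotone operator $\Theta$ on sets of vertices by

$$\Theta(R)_j=Q'_j\cup R_{j-1}^+\cup R_{j+t}^-\qquad(0\le j\le L),$$

where terms with an index outside $\{0,\dots,L\}$ are empty. If $w(R)\le2w(Q)$, then every $R_j$ has size at most $N/k^2$. Lemma 2.3 then gives

$$w(\Theta(R))\le w(Q)+\tfrac28\,w(R)+k2^{-t}w(R)=w(Q)+\tfrac12w(R)\le2w(Q).$$

Iterating from the empty set, we reach a fixed point $R\supseteq Q'$ with $w(R)\le2w(Q)$. By Lemma 3.4, $\widehat\Omega(R)$ is a subspace, so it contains $\langle Q\rangle$. It has at most $k\sum_x|R_j(x)|=k^2|R_j|$ flags at level $j$. Its weight is therefore at most $(1+k^2)w(R)\le D\,w(Q)$. ∎

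### 3.3. Proof of Theorem 1.2

Choose $m\ge5$ so large that $\eta t/(1-\eta)\le\varepsilon/(1+\varepsilon)$. Put $\gamma=1/(2D)$ and choose $M\ge3$ with

$$8e^{3^m+4}(3/M)^{\gamma}<1.\tag{3}$$

We prove the theorem with $c=\gamma/(2M)$. If $n<M$, the spanoid with all rules $p\to p'$ suffices. Assume that $n\ge M$, put $N=\lfloor n/M\rfloor$, and define $L$ by $N<2^L\le2N$.

We shall represent the points of $\mathcal T^\downarrow$ by subsets of an $n$-set $P$.

**Lemma 3.7.** *There are sets $\beta(v)\subseteq P$, one for each point $v$ of $\mathcal T^\downarrow$, such that $|\beta(v)|\le w(v)$ and*

$$|\beta(Q)|\ge w(Q)-\gamma N\quad\text{whenever }w(Q)\le3N.$$

*Proof.* For each $v$ draw $w(v)$ points of $P$, all draws being independent and uniform. Let $\beta(v)$ be the set of points drawn.

Each level has at most $(3^m+1)N$ points and $\sum_{j\ge0}2^{-2^j}<1$. Hence the number of sets $Q$ with $w(Q)\le3N$ is at most

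$$2^{3N}\sum_Q2^{-w(Q)}=2^{3N}\prod_v\big(1+2^{-w(v)}\big)\le e^{(3^m+4)N}.$$

Fix such a $Q$ and reveal its $w(Q)$ draws in order. Each draw repeats an earlier one with conditional probability at most $3N/n\le3/M$. The probability of more than $\gamma N$ repetitions is thus at most $2^{3N}(3/M)^{\gamma N}$. By (3), with positive probability this happens for no $Q$. ∎

Let $\mathcal S$ be the spanoid on $P$ with the rules

$$\beta(T)\to\beta(v)\ \text{ for each rule }T\to v\text{ of }\mathcal T^\downarrow,\qquad \beta((L,x))\to P\ \text{ for each }x\in X.$$

**Lemma 3.8.** $\mathrm{pr}(\mathcal S)\le1+\varepsilon$.

*Proof.* Let $h$ be compatible with $\mathcal S$ and at most $1$ on points, and put $H=h(P)$. The polymatroid $Q\mapsto h(\beta(Q))$ is compatible with $\mathcal T^\downarrow$. Its averages satisfy $f_0\le1$, $f_L=H$ and $f_j\le H$ for all $j$. By Lemma 3.5(2),

$$(1-\eta)(f_{j+1}-f_j)\le\eta(f_j-f_{j-t}).$$

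Sum over $0\le j<L$. Both sides telescope, and we obtain

$$(1-\eta)(H-1)\le\eta(f_{L-1}+\dots+f_{L-t})\le\eta tH.$$

By the choice of $m$, this gives $H\le1+\varepsilon$. ∎

**Lemma 3.9.** $\mathrm{rk}(\mathcal S)>\gamma N$.

*Proof.* Let $S\subseteq P$ with $|S|\le\gamma N$. All spans in this proof are taken in $\mathcal T^\downarrow$.

Start with $Q_0=\emptyset$ and put $F_i=S\cup\beta(\langle Q_i\rangle)$. If some $v\notin\langle Q_i\rangle$ satisfies $\beta(v)\subseteq F_i$, put $Q_{i+1}=Q_i\cup\{v\}$. Otherwise stop. We claim that at every stage

$$|F_i|\le|S|+w(\langle Q_i\rangle)-w(Q_i)\qquad\text{and}\qquad w(Q_i)\le2\gamma N.\tag{4}$$

Both inequalities hold for $i=0$. Assume that they hold for $i$. Since $\beta(v)$ contributes no new points,

$$|F_{i+1}|-|F_i|\le w(\langle Q_{i+1}\rangle)-w(\langle Q_i\rangle)-w(v).$$

This gives the first inequality for $i+1$.

As $2\gamma N=N/D$, Lemma 3.6 yields $w(\langle Q_i\rangle)\le N$. Hence $\langle Q_i\rangle\cup\{v\}$ has weight at most $3N$, and its image under $\beta$ lies in $F_i$. Lemma 3.7 and (4) give

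$$w(\langle Q_i\rangle)+w(v)-\gamma N\le|F_i|\le|S|+w(\langle Q_i\rangle)-w(Q_i).$$

Therefore $w(Q_{i+1})\le|S|+\gamma N\le2\gamma N$, and (4) is proved.

Let $Q$ and $F$ be the final sets. Then $\beta(v)\subseteq F$ if and only if $v\in\langle Q\rangle$. So $F$ is closed under the rules $\beta(T)\to\beta(v)$. Since $w(\langle Q\rangle)\le N<2^L$, the set $F$ contains no $\beta((L,x))$. Thus $F$ is a subspace of $\mathcal S$ containing $S$. It is proper because $|F|\le2N<n$. ∎

Since $N\ge n/(2M)$, Theorem 1.2 follows from Lemmas 3.8 and 3.9. ∎

## 4. Proof of Theorem 1.3, Corollary 1.4 and Theorem 1.5

### 4.1. Proof of Theorem 1.3

Let $d\ge4$ and $G=\mathbb F_2^d$. Let $E$ consist of $0$ and the $d$ vectors of a basis of $G$. Choose $k=2^m$ with $d^3\le k<2d^3$, and put $N=k^6$ and $L=2m$. Take the tower $\mathcal T$ with these parameters, without the rules (T4), and take elements $s_x$ as in Lemma 2.4.

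Replace each rule (T3), say $\{p_1,\dots,p_{32}\}\to p$, by the rules $\{a_{i-1},p_i\}\to a_i$ for $2\le i\le32$. Here $a_1=p_1$, $a_{32}=p$, and $a_2,\dots,a_{31}$ are new points. Call the resulting spanoid $\mathcal T'$.

The premises of a rule of $\mathcal T$ still span its conclusion in $\mathcal T'$. A subspace of $\mathcal T$ extends to a subspace of $\mathcal T'$ by including a new point $a_i$ exactly when it contains $p_1,\dots,p_i$. The number $\tau$ of points of $\mathcal T'$ and the number of its rules are both $d^{O(1)}$.

Let $\mathcal S_d$ consist of $G$ and one copy $\{g\}\times\mathcal T'$ for each $g\in G$, with the additional rules

$$g+s_x\to(g,(0,x)),\qquad (g,(L,x))\to g+E\qquad(g\in G,\ x\in X).\tag{5}$$

Every rule has one or two premises. The set $\{g+s_x:x\in X\}$ spans the entire copy at $g$. In particular, $G$ spans $\mathcal S_d$.

**Lemma 4.1.** $\mathrm{pr}(\mathcal S_d)\le(1-\eta)^{-Ld}$, *and this bound tends to $1$ as $d\to\infty$.*

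*Proof.* Let $h$ be compatible and at most $1$ on points. For $Y\subseteq G$ and a set $Q$ of points of $\mathcal T$, put

$$\varphi(Y)=\frac1{|G|}\sum_{g\in G}h(g+Y),\qquad h_Y(Q)=\frac1{|G|}\sum_{g\in G}h((g+Y)\times Q).$$

Then $h_Y$ is a polymatroid compatible with $\mathcal T$. By (5), the set $g+s_x+Y$ spans $(g+Y)\times\{(0,x)\}$, and $(g+Y)\times\{(L,x)\}$ spans $g+Y+E$. The averages of $h_Y$ therefore satisfy $f_0\le\varphi(Y)$ and $f_L\ge\varphi(Y+E)$. By Lemma 3.5(1),

$$(1-\eta)^L\varphi(Y+E)\le\varphi(Y).$$

Now $\varphi(\{0\})\le1$ and the $d$-fold sum of $E$ is $G$. Hence $h(G)\le(1-\eta)^{-Ld}$. Finally, $\eta Ld\le2m^5/d^2$, which tends to $0$ because $m=O(\log d)$. ∎

**Lemma 4.2.** *In $\mathcal S_d$ we have $|\langle S\rangle|\le d^{O(1)}|S|$ for every $S$.*

*Proof.* If $2N|S|>|G|/k^5$, the claim follows because $\mathcal S_d$ has only $(1+\tau)|G|$ points. Assume that $2N|S|\le|G|/k^5$.

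The set $S$ is spanned by a set $S'\subseteq G$ with $|S'|\le N|S|$. For $R\subseteq G$ put $R^\sharp=\{g:|R[g]|>N/k^2\}$. If $|R|\le|G|/k^5$, Lemma 2.4 gives

$$|R^\sharp+E|\le(d+1)\Big(\frac1k+\frac{4d}{k^2}\Big)|R|\le\frac{|R|}2 .$$

Iterating $R\mapsto S'\cup(R^\sharp+E)$ from the empty set, we reach a fixed point $R$ with $|R|\le2|S'|$.

In the copy at $g$, define a set $R^g$ of rational vertices by

$$R^g_0=R[g],\qquad R^g_{j+1}=(R^g_j)^+.$$

Let $F$ consist of $R$ and, in each copy, the extension of $\widehat\Omega(R^g)$ to $\mathcal T'$. By Lemma 3.4, $F$ is closed under the rules inside the copies. By construction, it is closed under the first kind of rule in (5).

Consider the second kind. If $g\in R^\sharp$, then $g+E\subseteq R$. If $g\notin R^\sharp$, Lemma 2.3 gives $|R^g_L|\le k^48^{-L}<1$, so no premise $(g,(L,x))$ lies in $F$.

Thus $F$ is a subspace. It contains $S'$, hence also $S$. It meets only the copies with $R[g]\neq\emptyset$, and there are at most $N|R|$ of these. Consequently $|\langle S\rangle|\le2N(1+N\tau)|S|$. ∎

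Given a large $n$, take the largest $d$ such that $\mathcal S_d$ has at most $n$ points and at most $n$ rules. Then $d\le\log_2n$ and $n\le2^dd^{O(1)}$.

Add new points until there are exactly $n$. Make each new point the conclusion of one rule with a single premise in $G$, distributing these premises evenly over $G$. There are now at most $2n$ rules. The set $G$ still spans everything, so the bound of Lemma 4.1 persists.

To estimate $|\langle S\rangle|$, replace each new point of $S$ by its premise. The bound of Lemma 4.2 is then multiplied by at most $1+\lceil n/2^d\rceil=d^{O(1)}$. Theorem 1.3 follows. ∎

### 4.2. Proof of Corollary 1.4

(1) Take a spanoid on $n/2$ points from Theorem 1.2 and discard the rules $T\to p$ with $p\in T$. Add a twin $p'$ of every point $p$, and write $T'$ for the set of twins of the points of $T$. As circuits take the pairs $\{p,p'\}$ and, for each rule $T\to p$, the set $T\cup T'\cup\{p\}$.

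A subspace of this symmetric spanoid has the form $F\cup F'$. Such a set omits exactly one point of $T\cup T'\cup\{p\}$ if and only if $T\subseteq F$ and $p\notin F$. So the subspaces are precisely the doubles of the original ones, and the rank is unchanged. A compatible polymatroid restricts to a compatible polymatroid on the original points, which span everything. Hence $\mathrm{pr}\le1+\varepsilon$.

(2) Take $\mathcal S$ from Theorem 1.3, and write each rule as $\{a,b\}\to c$, allowing $a=b$. Start with two points $u$ and $v$. For each point $p$ of $\mathcal S$ take a finite sequence of copies $p^1,p^2,\dots$. Add the lines $\{u,p^i,p^{i+1}\}$ for odd $i$ and $\{v,p^i,p^{i+1}\}$ for even $i$.

For each rule choose copies $a_1,a_2$ of $a$, copies $b_1,b_2$ of $b$ and a copy $c_1$ of $c$. All chosen copies have odd index, and no copy is chosen twice. Add two new points $y_1,y_2$ and the lines

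$$\{a_1,b_1,y_1\},\qquad\{a_2,b_2,y_2\},\qquad\{y_1,y_2,c_1\}.$$

Distinct lines share at most one point. The construction can be carried out with between $n$ and $26n$ points.

For a subspace $F$ of $\mathcal S$, let $\widetilde F$ consist of $u$, $v$, all copies of the points of $F$, and the points $y_1,y_2$ of every rule whose premises lie in $F$. No line has exactly two points in $\widetilde F$, so $\widetilde F$ is a subspace. Any $s$ points of the geometry lie in some $\widetilde F$ where $F$ is the span of at most $2s$ points. The generating rank is therefore at least $\mathrm{rk}(\mathcal S)/2$.

Let $h$ be compatible with the geometry and at most $1$ on points. Then

$$Q\mapsto h(\{u,v\}\cup\{p^1:p\in Q\})-h(\{u,v\})$$

is a polymatroid compatible with $\mathcal S$ and at most $1$ on points. Since $u$, $v$ and the points $p^1$ span the geometry, $h$ is bounded by $2+(1+\varepsilon)$. ∎

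### 4.3. Proof of Theorem 1.5

As in [5], we obtain local correctability from random rules. Let $\mathcal S_0$ be given by Theorem 1.3, denote its spans by $\langle\cdot\rangle_0$, and put $K=\lceil(\log n)^C\rceil$. Form $\mathcal S$ by selecting each pair $(T,p)$ with $|T|=q$ independently with probability $\theta=n^{1-q}$, and adding the rule $T\to p$ for each selected pair. Additional rules cannot increase $\mathrm{pr}$, so $\mathrm{fr}(\mathcal S)\le1+\varepsilon$.

*Local correctability.* Let $q\delta\le1/2$ and fix $p$. Suppose that a maximal disjoint family of sets $T$ with $(T,p)$ selected has fewer than $\delta n$ members. Then some set of at most $q\delta n$ points meets every $T$ with $(T,p)$ selected. The complement of a set of this size contains at least $(n/(2q))^q$ sets of size $q$. Hence the event has probability at most

$$\Big(\frac e{q\delta}\Big)^{q\delta n}\exp\Big(-\frac n{(2q)^q}\Big).$$

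This is exponentially small in $n$ when $\delta$ is small enough in terms of $q$. A union bound over $p$ shows that $\mathcal S$ is $q$-locally correctable with tolerance $\delta$, with probability tending to $1$.

*Rank.* Put

$$a=\Big\lfloor\Big(\frac{n^{q-2}}{8(2K)^q}\Big)^{1/(q-1)}\Big\rfloor,\qquad s=\Big\lfloor\frac a{2\ln n}\Big\rfloor .$$

Fix a set $S_0$ of $s$ points. Given $S_i$, examine one at a time the pairs $(T,p)$ with $|T|=q$ and $T\subseteq\langle S_i\rangle_0$ that have not yet been examined. When a selected pair is found, put $S_{i+1}=S_i\cup\{p\}$. Stop when no pair remains or when $a$ selected pairs have been found.

Throughout the process, $|\langle S_i\rangle_0|\le K(s+a)\le2Ka<n$. If fewer than $a$ selected pairs are found, the last $\langle S_i\rangle_0$ is a proper subspace of $\mathcal S$ containing $S_0$.

At most $n(2Ka)^q$ pairs are examined. Each is selected with probability $\theta$, whatever the earlier outcomes. So the probability that $S_0$ spans $\mathcal S$ is at most

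$$\binom{n(2Ka)^q}{a}\theta^a\le\big(e\,n^{2-q}(2K)^qa^{q-1}\big)^a\le(e/8)^a\le e^{-a}.$$

There are at most $n^s\le e^{a/2}$ choices for $S_0$. Hence $\mathrm{rk}(\mathcal S)>s$ with probability tending to $1$. Since $s\ge n^{1-1/(q-1)}/(\log n)^{O(1)}$, Theorem 1.5 follows. ∎

## References

[1] M. Abo Khamis, H. Q. Ngo, D. Suciu, Computing join queries with functional dependencies, Proc. PODS 2016; arXiv:1604.00111.

[2] N. Alon, Y. Roichman, Random Cayley graphs and expanders, Random Structures Algorithms 5 (1994), 271–284.

[3] J. Balogh, B. Bollobás, R. Morris, O. Riordan, Linear algebra and bootstrap percolation, J. Combin. Theory Ser. A 119 (2012), 1328–1335.

[4] I. Cardinali, L. Giuzzi, A. Pasini, On the generation of some Lie-type geometries, J. Combin. Theory Ser. A 193 (2023), 105673.

[5] Z. Dvir, S. Gopi, Y. Gu, A. Wigderson, Spanoids – an abstraction of spanning structures, and a barrier for LCCs, SIAM J. Comput. 49 (2020); arXiv:1809.10372.

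[6] M. Gadouleau, Entropy of closure operators, arXiv:1307.6059.

[7] Y. Gu, A note on spanoid rank, arXiv:1810.02494.

[8] A. Kupavskii, N. Terekhov, Almost entropic matroids and $(k,L)$-systems, arXiv:2610.27892.

[9] M. S. Pinsker, On the complexity of a concentrator, Proc. 7th International Teletraffic Congress, Stockholm, 1973.

[10] A. A. Razborov, On submodular complexity measures, in: Boolean Function Complexity, London Math. Soc. Lecture Note Ser. 169, Cambridge University Press, 1992, 76–83.
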